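\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\T}{\theta}
\newcommand{\ff}{{}_2F_1}
\newcommand{\cff}{{}_1F_1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A reflection symmetry at the spectrum singularity]{A reflection symmetry at the spectrum singularity of the circular Jacobi $\beta$-ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15B52, 33C05, 41A60}
\keywords{circular Jacobi $\beta$-ensemble; spectrum singularity; finite size corrections; Pfaff transformation}

\begin{abstract}
Forrester, Li and Trinh showed that, at the spectrum singularity of the circular Jacobi ensemble, the $1/N$ correction to the correlation kernel ($\beta=1,2,4$) and to the density ($\beta$ even) is a first order derivative of the limit. We give a short proof in which no correction term is computed. On the scale set by $M=N+p$, Pfaff's transformation shows that the finite $N$ formulas are, apart from constants, even analytic functions of $1/M$. The constants are all read off from one ratio of Morris integrals. The derivative then comes from Taylor's formula for the change of scale from $M$ to $N$. The argument also gives an expansion in powers of $1/M^2$ to all orders.
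\end{abstract}
\maketitle

\section{Introduction}

Once a spectral statistic of large random matrices is known to converge, one can ask for the rate and for the first correction. In the classical ensembles the answer is often simple. At the hard edge of complex Wishart matrices, Edelman, Guionnet and P\'ech\'e \cite{EGP16} conjectured that the $1/N$ correction to the law of the smallest eigenvalue is a multiple of $s\,d/ds$ applied to the limit. This was proved in \cite{Bo16,PS16} and extended to other values of $\beta$ in \cite{FT19}. Since $s\,d/ds$ generates dilations, such a correction can be removed by shifting $N$ in the choice of scale.

Our subject is the same effect at a spectrum singularity. Fix $q\in\mathbb R$ and $p>-1/\beta$. The Cauchy $\beta$-ensemble has probability density function (PDF) on $\mathbb R^N$ proportional to
\begin{equation}\label{cauchy}
\prod_{j=1}^N(1+x_j^2)^{-\beta(N+p-1)/2-1}e^{2q\arctan x_j}\prod_{j<k}|x_k-x_j|^\beta .
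\end{equation}
The substitution $x_j=-\cot(\T_j/2)$ turns it into the circular Jacobi $\beta$-ensemble \cite[\S 3.9]{Fo10}, with PDF
\begin{equation}\label{cJ}
\frac1{Z_N(p)}\prod_{j=1}^N e^{q(\T_j-\pi)}|1-e^{i\T_j}|^{\beta p}\prod_{j<k}|e^{i\T_k}-e^{i\T_j}|^\beta,\qquad 0<\T_j<2\pi .
\end{equation}
The singularity is at $\T=0$. For $\beta=1,2,4$ all correlations are determined by one scalar kernel $S_{N,\beta}(x,y)$, which is recalled in Section \ref{S2}. Its limit at the singularity was found for $\beta=2$ in \cite{NS93,BO01}, and for $\beta=1,4$ with $q=0$ in \cite{FN01}. The main result of Forrester, Li and Trinh \cite{FLT21} gives the limit for general $q$ together with the first correction.

\begin{proposition}\label{P1}
Let $\beta=1,2$ or $4$, and put $z(X)=i(1+e^{2iX/N})/(1-e^{2iX/N})=-\cot(X/N)$. As $N\to\infty$, locally uniformly in $X,Y>0$,
\begin{multline}\label{main1}
S_{N,\beta}(z(X),z(Y))\frac{dz}{dX}\\
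=\hat K_\beta(X,Y)+\frac pN\Big(X\frac{\partial}{\partial X}+Y\frac{\partial}{\partial Y}+1\Big)\hat K_\beta(X,Y)+O\Big(\frac1{N^2}\Big),
\end{multline}
where $\hat K_\beta$ is given in terms of confluent hypergeometric functions by \eqref{K2}, \eqref{K4} and \eqref{K1}.
\end{proposition}

The same paper has a companion result for the one-point density $\rho_{N,\beta}$ of \eqref{cJ}, whose limit for even $\beta$ is due to Liu \cite{Li17}.

\begin{proposition}\label{P2}
Let $\beta$ be even. As $N\to\infty$, locally uniformly in $\T>0$,
\begin{equation}\label{main2}
\frac1N\rho_{N,\beta}\Big(\frac\T N\Big)=\rho_{\infty,\beta}(\T)+\frac pN\frac{d}{d\T}\big[\T\rho_{\infty,\beta}(\T)\big]+O\Big(\frac1{N^2}\Big),
\end{equation}
where $\rho_{\infty,\beta}$ is given by \eqref{rhoinf}.
\end{proposition}

The proofs in \cite{FLT21} first compute the $1/N$ term and then verify that it is the stated derivative. The verification uses contiguous relations, separately for $\beta=1,2,4$, and integration by parts in a $\beta$-dimensional integral for even $\beta$. It follows as a corollary that scaling by $N+p$ removes the $1/N$ term. We go in the opposite direction, and obtain a stronger form of that corollary from a symmetry.

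\begin{proposition}\label{P3}
Put $M=N+p$ and $z_M(X)=-\cot(X/M)$. The functions
\[
S_{N,\beta}(z_M(X),z_M(Y))\,z_M'(X)\quad(\beta=1,2,4),\qquad \frac1M\rho_{N,\beta}\Big(\frac\T M\Big)\quad(\beta\text{ even})
\]
have asymptotic expansions in powers of $M^{-2}$, locally uniformly in $X,Y,\T>0$. The leading terms are the real analytic functions $\hat K_\beta(X,Y)$ and $\rho_{\infty,\beta}(\T)$.
\end{proposition}

Propositions \ref{P1} and \ref{P2} follow at once. With $\mu=M/N=1+p/N$ we have $z(X)=z_M(\mu X)$, so the left sides of \eqref{main1} and \eqref{main2} are
\[
\mu\hat K_\beta(\mu X,\mu Y)+O(N^{-2})\qquad\text{and}\qquad \mu\rho_{\infty,\beta}(\mu\T)+O(N^{-2}).
\]
Taylor's formula at $\mu=1$ gives the right sides.

The proof of Proposition \ref{P3} has two ingredients. First, every hypergeometric polynomial in the problem has parameters of the form $(\ell-L,b;2\ell)$, where $L$ is $M$ or $2M$ and $\ell,b$ do not depend on $N$. On such parameters Pfaff's transformation acts as the reflection $L\mapsto-L$. Second, every constant in the problem is the leading coefficient of a density at the singularity, and so is given by a single gamma function formula. In particular the norms of the orthogonal polynomials, and the integrals that enter for $\beta=1$, are never evaluated.

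The idea of deducing evenness in $N$ from a hypergeometric transformation is not ours. Forrester and Shen \cite[\S 4.2]{FS25} used it for the circular $\beta$-ensemble ($p=q=0$) with $\beta$ even, and our treatment of the density is a direct extension of theirs. Expansions in even powers of a shifted $N$ at the Jacobi hard edge were recently obtained by Forrester, Rahman and Shen \cite{FRS26}. What we add is the application to the three kernels at the spectrum singularity, and the way of fixing the constants.

Section \ref{S2} collects the finite $N$ identities that we use, all of which predate \cite{FLT21}. Proposition \ref{P3} is proved in Section \ref{S3}. Some of our constants differ from those printed in the arXiv version of \cite{FLT21}; see Remark \ref{R}.

\section{Preliminaries}\label{S2}

\subsection{The kernel for $\beta=2$}
Put $f(x)=1+x^2$ and $\omega(x)=f(x)^{-L}e^{2\eta\arctan x}$. The monic orthogonal polynomials for $\omega$ are the Routh--Romanovski polynomials \cite[\S 1]{BO01},
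\begin{equation}\label{RR}
I_j(x)=(x+i)^j\,\ff\Big(-j,\,L-j-i\eta;\,2(L-j);\,\frac{2}{1-ix}\Big),\qquad j<L .
\end{equation}
Write $h_j=\int\omega I_j^2$, which is finite for $j<L-\frac12$. The Christoffel--Darboux formula reads
\begin{equation}\label{CD}
\begin{aligned}
K_n(x,y)&:=\sqrt{\omega(x)\omega(y)}\sum_{j=0}^{n-1}\frac{I_j(x)I_j(y)}{h_j}\\
&\phantom{:}=\sqrt{\omega(x)\omega(y)}\,\frac{I_n(x)I_{n-1}(y)-I_{n-1}(x)I_n(y)}{h_{n-1}(x-y)} .
\end{aligned}
\end{equation}
The three ensembles require the following parameters.
\begin{equation}\label{table}
\begin{array}{c|cccc}
\beta&L&\eta&n&\ell=L-n\\ \hline
1&M&2q&N-1&p+1\\
2&M&q&N&p\\
4&2M&q&2N&2p
\end{array}
\end{equation}
Note that $\ell$ and $\eta$ do not depend on $N$. For $\beta=2$ the kernel is $S_{N,2}=K_N$.

\subsection{The kernels for $\beta=1,4$}
Define
\begin{gather*}
\phi_j=\sqrt{\omega/f}\,I_j,\qquad \Phi_j(x)=\frac12\int_{\mathbb R}\sgn(x-t)\phi_j(t)\,dt,\qquad s_j=\frac12\int_{\mathbb R}\phi_j(t)\,dt,\\
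\gamma_j=\frac{L-1-j}{h_j},\qquad \tilde K_n(x,y)=\sqrt{\frac{f(x)}{f(y)}}\,K_n(x,y)=f(x)\sum_{j=0}^{n-1}\frac{\phi_j(x)\phi_j(y)}{h_j}.
\end{gather*}
As in \cite{FLT21}, the kernels are specified by the formulas of Adler, Forrester, Nagao and van Moerbeke \cite{AFNM00} (see also \cite[Ch.~6]{Fo10}):
\begin{align}
2S_{N,4}(x,y)&=\tilde K_{2N}(x,y)-\gamma_{2N-1}\phi_{2N}(y)\int_x^\infty\phi_{2N-1}(t)\,dt,\label{S4}\\
S_{N,1}(x,y)&=\tilde K_{N-1}(x,y)+\gamma_{N-2}\Phi_{N-2}(x)\phi_{N-1}(y)\qquad(N\text{ even}),\label{S1e}
\end{align}
and, for $N$ odd,
\begin{multline}\label{S1o}
S_{N,1}(x,y)=\tilde K_{N-2}(x,y)+\gamma_{N-3}\Phi_{N-3}(x)\phi_{N-2}(y)+\frac{\phi_{N-1}(y)}{2s_{N-1}}\\
-\frac{\gamma_{N-3}s_{N-3}}{s_{N-1}}\big(\Phi_{N-1}(x)\phi_{N-2}(y)-\Phi_{N-2}(x)\phi_{N-1}(y)\big).
\end{multline}
In every case $S_{N,\beta}(x,x)$ is the one-point density of \eqref{cauchy}. The kernels depend analytically on $p>-1/\beta$, since they are built from convergent moments of the weight. When $\beta=2,4$ and $p\le0$, formulas containing $I_n$ are read by continuation in $p$, as is done in \cite{Du04} for the Jacobi weight.

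The three formulas above have a common form.

\begin{lemma}\label{LT}
Let $T_n(x,y)=\tilde K_n(x,y)+\gamma_{n-1}\phi_n(y)\int_{-\infty}^x\phi_{n-1}(t)\,dt$. Then
\[
S_{N,4}(x,y)=\tfrac12T_{2N}(x,y),\qquad S_{N,1}(x,y)=T_{N-1}(x,y)+\tau\,\phi_{N-1}(y).
\]
The second formula holds for both parities of $N$, with $\tau$ independent of $x$ and $y$.
\end{lemma}

\begin{proof}
We use the relation \cite{AFNM00}
\[
(f\phi_j)'=h_j(\gamma_{j-1}\phi_{j-1}-\gamma_j\phi_{j+1}),\qquad 0\le j<L-1,\quad\gamma_{-1}=0 .
\]
It holds because $(f\phi_j)'=\sqrt{\omega/f}\,\mathcal AI_j$, where the operator $\mathcal A=f\,d/dx+(1-L)x+\eta$ is antisymmetric with respect to $\omega$ and sends $x^j$ to $(j+1-L)x^{j+1}$ plus lower terms. Since $f\phi_j$ vanishes at $\pm\infty$, integration gives
\[
\gamma_{j-1}s_{j-1}=\gamma_js_{j+1},\qquad f\phi_j/h_j=\gamma_{j-1}\Phi_{j-1}-\gamma_j\Phi_{j+1}.
\]
For $\beta=4$, the first identity with $j=0,2,\dots,2N-2$ gives $s_{2N-1}=0$, so the right side of \eqref{S4} is $T_{2N}$. For $\beta=1$, the two identities with $j=N-2$ turn \eqref{S1o} into the right side of \eqref{S1e} plus $\phi_{N-1}(y)/(2s_{N-1})$. It remains to note that $\Phi_{N-2}(x)=\int_{-\infty}^x\phi_{N-2}-s_{N-2}$.
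\end{proof}

\subsection{The density}
With $\lambda=\beta/2$, the normalisation in \eqref{cJ} is the Morris integral \cite[Ch.~4]{Fo10}
\begin{equation}\label{Morris}
Z_N(p)=(2\pi)^N\prod_{j=0}^{N-1}\frac{\Gamma(\lambda j+\beta p+1)\,\Gamma(\lambda j+\lambda+1)}{|\Gamma(\lambda j+\lambda p+1+iq)|^2\,\Gamma(\lambda+1)} .
\end{equation}
For even $\beta$ we also need the Gauss function of $m$ variables with Jack parameter $m/2$, evaluated at equal arguments \cite{Ka93,Ya92}:
\begin{equation}\label{Fm}
F_m(a,b;c;w)=\sum_\kappa\frac{[a]_\kappa[b]_\kappa}{[c]_\kappa}\,C_\kappa\,\frac{w^{|\kappa|}}{|\kappa|!},\qquad [a]_\kappa=\prod_{r=1}^m\Big(a-\frac{2(r-1)}m\Big)_{\kappa_r}.
\end{equation}
The sum is over partitions with at most $m$ parts. The numbers $C_\kappa$ are values of Jack polynomials at $(1,\dots,1)$; they are positive and satisfy $\sum_{|\kappa|=k}C_\kappa=m^k$. Omitting $[a]_\kappa$ defines the confluent function $\cff^{(m/2)}(b;c;(w)^m)$. Pfaff's transformation is the power series identity \cite{Ya92}, \cite[\S 13.1]{Fo10}
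\begin{equation}\label{Pfaff}
F_m(a,b;c;w)=(1-w)^{-mb}F_m\Big(c-a,b;c;\frac{w}{w-1}\Big).
\end{equation}
Proposition \ref{P1} needs only $m=1$, where $F_1=\ff$ and \eqref{Pfaff} is classical.

For even $\beta$, the evaluation of averaged products of characteristic polynomials in \cite[Prop.~3.1]{Li17} gives, up to a factor independent of $\T$,
\begin{equation}\label{rhoN}
\rho_{N,\beta}(\T)\propto\Big(\sin\frac\T2\Big)^{\beta p}e^{q\T-i\beta(N-1)\T/2}\,F_\beta\Big(1-N,\,p+1-\frac{2iq}\beta;\,2p+2;\,1-e^{i\T}\Big).
\end{equation}
(The density is real, and we have taken the complex conjugate of the expression there.)

\section{The asymptotic expansions}\label{S3}

\subsection{The reflection and the constants}
For $b=\ell-i\eta$, define
\begin{equation}\label{E}
E^{(m)}_{\ell,\eta}(X;\e)=e^{im(\e b-1)X}F_m\big(\ell-\e^{-1},\,b;\,2\ell;\,1-e^{2i\e X}\big).
\end{equation}

\begin{lemma}\label{LE}
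Fix $m,\ell,\eta$ with $[2\ell]_\kappa\ne0$ for all $\kappa$, and fix $R>0$. For some $\delta>0$, the function \eqref{E} is holomorphic in $|X|<R$, $|\e|<\delta$ and is even in $\e$. It equals $1$ at $X=0$, and
\[
E^{(m)}_{\ell,\eta}(X;0)=e^{-imX}\,\cff^{(m/2)}\big(\ell-i\eta;2\ell;(2iX)^m\big).
\]
\end{lemma}

\begin{proof}
Let $w=1-e^{2i\e X}$ and $|\kappa|=k$. The symbol $[a]_\kappa$ is a product of $k$ factors $a+d$, where the shifts $d$ lie in a fixed discrete set and $-2<d<k$. Hence
\[
[\ell-\e^{-1}]_\kappa\,w^k=(w/\e)^k\prod_d\big(\e(\ell+d)-1\big)
\]
is entire in $(X,\e)$ and equals $(2iX)^k$ at $\e=0$. The ratios $(b+d)/(2\ell+d)$ are bounded. So for $|X|<R$ and $|\e|<\delta\le1$, the terms of \eqref{Fm} with $|\kappa|=k$ contribute at most $C^k(1+\delta k)^k/k!$, with $C$ independent of $\delta$. This is summable if $Ce\delta<1$, which proves everything except evenness.

Since $w/(w-1)=1-e^{-2i\e X}$, formula \eqref{Pfaff} reads
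\[
F_m\big(\ell-\e^{-1},b;2\ell;1-e^{2i\e X}\big)=e^{-2im\e bX}F_m\big(\ell+\e^{-1},b;2\ell;1-e^{-2i\e X}\big).
\]
Multiplying by $e^{im(\e b-1)X}$ gives $E^{(m)}_{\ell,\eta}(X;\e)=E^{(m)}_{\ell,\eta}(X;-\e)$.
\end{proof}

Next let $\varrho_N(X)=(2/M)\rho_{N,\beta}(2X/M)$ be the density in the variable $X$. For $\beta=1,2,4$ it is the value at $Y=X$ of the scaled kernel in Proposition \ref{P3}.

\begin{lemma}\label{LC}
For all $\beta>0$ and fixed $N$, we have $\varrho_N(X)\sim c_\beta(p,q;M)X^{\beta p}$ as $X\to0^+$. As $M\to\infty$, the constant $c_\beta(p,q;M)$ has an asymptotic expansion in powers of $M^{-2}$ with leading term
\begin{equation}\label{c}
c_\beta(p,q)=\frac{e^{-\pi q}\beta^{\beta p}}{\pi}\,\frac{\Gamma(\beta/2+1)\,|\Gamma(\beta p/2+1+iq)|^2}{\Gamma(\beta p+1)\,\Gamma(\beta p+\beta/2+1)} .
\end{equation}
\end{lemma}

\begin{proof}
Placing one point of \eqref{cJ} at the singularity raises $p$ by one for the other points. Thus
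\[
\rho_{N,\beta}(\T)\sim e^{-\pi q}\,\T^{\beta p}\,\frac{NZ_{N-1}(p+1)}{Z_N(p)},\qquad \T\to0^+ .
\]
By \eqref{Morris} this ratio telescopes, and we obtain
\[
c_\beta(p,q;M)=c_\beta(p,q)\,v^{1-2a}\,\frac{\Gamma(v+a)}{\Gamma(v+1-a)},\qquad v=\frac{\beta M}2,\quad a=\frac{\beta p}2+1 .
\]
It is known \cite{Fi66} that such a ratio expands in even powers. Indeed, the coefficient of $v^{1-k}$ in Stirling's series for $\log\Gamma(v+a)$ is $(-1)^kB_k(a)/(k(k-1))$ for $k\ge2$ \cite[Eq.~5.11.8]{DLMF}. The Bernoulli polynomials satisfy $B_k(1-a)=(-1)^kB_k(a)$, so the odd powers of $1/v$ cancel.
\end{proof}

\subsection{The expansion for $\beta=2$}
We work with general $L,\eta,n$ and $\ell=L-n$, because the formulas will be reused for $\beta=1,4$. Assume for now that $\ell>0$. Put $\e=1/L$, $x=-\cot\e X$, $y=-\cot\e Y$, and
\[
\sigma(X)=\frac{\sin\e X}{\e},\qquad u_{\ell}(X)=\sigma(X)^\ell\,E^{(1)}_{\ell,\eta}(X;\e).
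\]
Elementary trigonometry gives
\begin{gather*}
f(x)^{-1/2}=\e\sigma(X),\qquad \frac{dx}{dX}=\frac1{\e\sigma(X)^2},\qquad x-y=\frac{\sigma(X-Y)}{\e\sigma(X)\sigma(Y)},\\
\arctan x=\e X-\frac\pi2,\qquad x+i=-\frac{e^{-i\e X}}{\e\sigma(X)},\qquad \frac2{1-ix}=1-e^{2i\e X}.
\end{gather*}
Therefore \eqref{RR} becomes
\begin{equation}\label{Iu}
\sqrt{\omega(x)}\,I_j(x)=(-1)^je^{-\pi\eta/2}\,\e^{L-j}\,u_{L-j}(X),
\end{equation}
and \eqref{CD} becomes, with $A=e^{-\pi\eta}\e^{2\ell+1}/h_{n-1}$,
\begin{equation}\label{KW}
\begin{gathered}
K_n(x,y)\frac{dx}{dX}=A\,\frac{\sigma(Y)}{\sigma(X)}\,W_{\ell,\eta}(X,Y),\\
W_{\ell,\eta}(X,Y)=\frac{u_{\ell+1}(X)u_\ell(Y)-u_\ell(X)u_{\ell+1}(Y)}{\sigma(X-Y)} .
\end{gathered}
\end{equation}
Now $K_n$ is the $\beta=2$ kernel with $(n,\ell,\eta)$ in place of $(N,p,q)$, and $W_{\ell,\eta}(X,X)=u_{\ell+1}'u_\ell-u_\ell'u_{\ell+1}\sim X^{2\ell}$ as $X\to0^+$. So Lemma \ref{LC} identifies
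\[
A=c_2(\ell,\eta;L).
\]

Call a function \emph{even} if it is holomorphic in $(X,Y,\e)$ near $(0,\infty)^2\times\{0\}$ and is unchanged by $\e\mapsto-\e$. Such a function has a locally uniformly convergent expansion in powers of $\e^2$. The functions $\sigma$ and $u_\ell$ are even, the latter by Lemma \ref{LE}. So is $W_{\ell,\eta}$, because its numerator vanishes at $X=Y$. Together with the expansion of $A$, this proves Proposition \ref{P3} for $\beta=2$.

A superscript $0$ will denote the value at $\e=0$, which is obtained by the replacements
\[
\sigma(X)\to X,\qquad u_\ell(X)\to u^0_{\ell,\eta}(X)=X^\ell e^{-iX}\,\cff(\ell-i\eta;2\ell;2iX).
\]
The leading term is then the confluent hypergeometric kernel
\begin{equation}\label{K2}
\hat K_2(X,Y)=c_2(p,q)\,\frac YX\,W^0_{p,q}(X,Y).
\end{equation}

\subsection{The expansions for $\beta=1,4$}
Substitute \eqref{Iu}, \eqref{KW} and $\gamma_{n-1}=\ell/h_{n-1}$ in the definition of $T_n$. This gives, with the same $A$,
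\begin{equation}\label{TV}
\begin{gathered}
T_n(x,y)\frac{dx}{dX}=A\,\frac{\sigma(Y)^2}{\sigma(X)^2}\,V_{\ell,\eta}(X,Y),\\
V_{\ell,\eta}(X,Y)=W_{\ell,\eta}(X,Y)-\frac{\ell\,u_\ell(Y)}{\sigma(Y)}\int_0^X\frac{u_{\ell+1}(t)}{\sigma(t)}\,dt .
\end{gathered}
\end{equation}
The integrand is $t^\ell$ times a function that is even in $\e$ and holomorphic in $(t,\e)$, including at $t=0$. Hence $V_{\ell,\eta}$ is even.

For $\beta=4$ we have $S_{N,4}=\frac12T_n$ and $L=2M$, so the scaled kernel of Proposition \ref{P3} is \eqref{TV} evaluated at $(2X,2Y)$. This proves the proposition for $\beta=4$, with
\begin{equation}\label{K4}
\hat K_4(X,Y)=c_2(2p,q)\,\frac{Y^2}{X^2}\,V^0_{2p,q}(2X,2Y).
\end{equation}

For $\beta=1$, Lemma \ref{LT} and \eqref{Iu} give, for both parities of $N$,
\[
S_{N,1}(x,y)\frac{dx}{dX}=\frac{\sigma(Y)^2}{\sigma(X)^2}\Big(A\,V_{p+1,2q}(X,Y)+B\,\frac{u_{p+1}(Y)}{\sigma(Y)}\Big),
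\]
where $B$ is independent of $X$ and $Y$. To find $B$, put $Y=X$ and let $X\to0^+$. The first term is $O(X^{2p+2})$ and the second is $(B+o(1))X^p$. Since $p>-1$, Lemma \ref{LC} gives
\[
B=c_1(p,q;M).
\]
Both constants thus expand in powers of $M^{-2}$, and both functions are even. This proves the proposition for $\beta=1$, with
\begin{equation}\label{K1}
\hat K_1(X,Y)=\frac{Y^2}{X^2}\Big(c_2(p+1,2q)\,V^0_{p+1,2q}(X,Y)+c_1(p,q)\,\frac{u^0_{p+1,2q}(Y)}{Y}\Big).
\end{equation}

We now remove the assumption $\ell>0$. It always holds for $\beta=1$, while for $\beta=2,4$ it leaves out the range $-\frac12<\ell\le0$. Formulas \eqref{KW} and \eqref{TV} extend to this range by analyticity in $p$, and for $\ell\ne0$ Lemma \ref{LE} applies as before. At $\ell=0$ the function $u_\ell$ may have a pole. However, the series for $\ell E^{(1)}_{\ell,\eta}$ obeys the bound in the proof of Lemma \ref{LE} uniformly for complex $|\ell|\le\frac14$. So $\ell u_\ell$ is jointly holomorphic in $(\ell,X,\e)$ near $\ell=0$, and the series shows that its value there is $\eta u_1$. It follows that $\ell W_{\ell,\eta}$ vanishes at $\ell=0$. Thus $W_{\ell,\eta}$ and $V_{\ell,\eta}$ have removable singularities at $\ell=0$, and their values there are even by continuity.

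\subsection{The expansion of the density for even $\beta$}
Put $\e=1/M$ and $\T=2\e X$ in \eqref{rhoN}. Since $1-N=(p+1)-\e^{-1}$, the last two factors there combine to $E^{(\beta)}_{p+1,2q/\beta}(X;\e)$. Lemma \ref{LC} supplies the constant:
\[
\varrho_N(X)=c_\beta(p,q;M)\,\sigma(X)^{\beta p}\,E^{(\beta)}_{p+1,\,2q/\beta}(X;1/M).
\]
Every factor of $[2p+2]_\kappa$ is at least $2p+2/\beta>0$, so Lemma \ref{LE} applies. Hence $M^{-1}\rho_{N,\beta}(\T/M)=\frac12\varrho_N(\T/2)$ expands in powers of $M^{-2}$, with leading term
\begin{equation}\label{rhoinf}
\rho_{\infty,\beta}(\T)=\frac{c_\beta(p,q)}{2^{\beta p+1}}\,\T^{\beta p}e^{-i\beta\T/2}\,\cff^{(\beta/2)}\Big(p+1-\frac{2iq}\beta;\,2p+2;\,(i\T)^\beta\Big).
\end{equation}
The confluent function here has a known expression as a $\beta$-dimensional integral \cite[Ch.~13]{Fo10}. This completes the proof of Proposition \ref{P3}, and with it those of Propositions \ref{P1} and \ref{P2}. \qed

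\begin{remark}\label{R}
We compare our formulas with those in the arXiv version of \cite{FLT21}.
\begin{enumerate}
\item The coefficient of $1/N$ is written there both as the derivative in \eqref{main1} and, before simplification, as a combination of contiguous confluent functions. Our proof does not pass through the latter form.
\item The kernels there are computed from \eqref{cauchy}, so their $q$ is ours. The kernel \eqref{K2} is identical to theirs. So is \eqref{K1}, once $\Gamma(2p+5)$ in their constant $\eta_2$ is read as $\Gamma(2p+3)$. For $\beta=4$ the same two terms appear as in \eqref{K4}, but with different constant factors. The coefficient $2p$ in their separate statement for $\beta=4$ should be $p$, as in their main result.
\item Their density refers to the weight $e^{-q\T}$. Replacing $q$ by $-q$ in \eqref{rhoinf} and conjugating gives their formula times $e^{\pi q}$. The latter factor is required by Lemma \ref{LC}.
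\end{enumerate}
Our constants can be checked in two ways. At $p=q=0$ each of \eqref{K2}, \eqref{K4} and \eqref{K1} has the diagonal value $1/\pi$, as rotation invariance requires. Also, \eqref{K4} gives $\hat K_4(X,X)\sim c_2(2p,q)(2X)^{4p}/(2p+1)=c_4(p,q)X^{4p}$ as $X\to0^+$. This agrees with the case $\beta=4$ of Lemma \ref{LC}, which was not used in deriving \eqref{K4}.
\end{remark}

\end{document}
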